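# A short proof of Demailly–Kollár continuity on klt pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darvas and Zhang extended the Demailly–Kollár continuity theorem to klt pairs. Their proof uses resolution of singularities, an Ohsawa–Takegoshi extension theorem, the strong openness theorem, and the Demailly–Kollár theorem on manifolds. We prove their full theorem without any of these. One application of Hörmander's $L^2$ estimate, on the complement of a hypersurface, gives both openness and continuity.

## 1. Introduction

Let $X$ be a normal complex space of pure dimension $n\ge1$. Let $\Delta\ge0$ be an $\mathbb R$-divisor such that $K_X+\Delta$ is $\mathbb R$-Cartier and $(X,\Delta)$ is klt. A smooth Hermitian metric on $K_X+\Delta$ defines an *adapted measure* $\mu$. It puts no mass on $X_{\rm sing}$, and near any point of $X$ it has the form

$$
\mu=e^{G}\,\frac{i^{n^2}\eta\wedge\bar\eta}{\prod_k|g_k|^{2c_k}},
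\qquad \operatorname{div}\eta+\Delta=\sum_k c_k\operatorname{div}g_k. \tag{1}
$$

Here $\eta$ is a meromorphic $n$-form, the $g_k$ are finitely many meromorphic functions, $c_k\in\mathbb R$, and $G$ is smooth. The klt condition implies that $\mu$ is locally finite, and we use it in no other way.

Plurisubharmonic (psh) functions on $X$ are locally restrictions of psh functions under local embeddings into $\mathbb C^N$. We exclude functions that are identically $-\infty$ on a nonempty open set. Convergence in $L^1_{\rm loc}$ refers to the volume measures induced by local embeddings. For $u$ psh on an open set $\Omega\subset X$ and $K\subset\Omega$ compact, put

$$
c_{\mu,K}[u]=\sup\{c>0:\ e^{-cu}\text{ is $\mu$-integrable on a neighborhood of }K\}.
$$

**Theorem 1** (Darvas–Zhang [DZ, Theorem 1.1]). *Let $u_j,u$ be psh on $\Omega$, with $u_j\to u$ in $L^1_{\rm loc}(\Omega)$. Let $\lambda>0$, and suppose that $e^{-\lambda u}$ is $\mu$-integrable on a neighborhood of $K$. Then $\lambda<c_{\mu,K}[u]$. Moreover, for every $t$ with $\lambda<t<c_{\mu,K}[u]$ there is an open set $W$, with $K\subset W\Subset\Omega$, such that $e^{-tu_j},e^{-tu}\in L^1(W,\mu)$ for large $j$ and*

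$$
e^{-\lambda u_j}\to e^{-\lambda u}\quad\text{in }L^1(W,\mu).
$$

### Previous work

For $X$ smooth and $\Delta=0$, continuity below the critical exponent is due to Demailly and Kollár [DK]. The strict inequality $\lambda<c_{\mu,K}[u]$ was their openness conjecture. It was proved by Favre and Jonsson [FJ] in dimension two and by Berndtsson [B] in general. Guan and Zhou [GZ1] proved the strong openness conjecture. Other proofs of openness or continuity in the smooth case are in [Hi, GZ2, C1, C2, NW, T].

To my knowledge, the only previous proof for klt pairs is that of [DZ, §§2–5]. It obtains openness from the strong openness theorem on a log resolution. For continuity it adapts Hiep's method [Hi]. It selects a smooth hypersurface slice by Sard's theorem and the coarea formula, and applies [DK] on that slice. It then extends from the slice by an Ohsawa–Takegoshi theorem on a weakly pseudoconvex Kähler resolution. A division lemma, a normal family lemma and a Vitali argument finish the proof.

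### What is new

The contribution of this note is a simpler proof. Its main step is Proposition 3. For a psh function $v\le0$, the single number

$$
Q_\varepsilon(v)=\log\frac1\varepsilon\int\frac{\varepsilon}{(e^v+\varepsilon)^2}\,d\mu,
$$

when small, bounds the local $L^1$ error made by truncating $e^{-v}$ at height $3/\varepsilon$. For fixed $\varepsilon$, this number is continuous in $v$ by dominated convergence. If $e^{-v}$ is integrable, it is small for some $\varepsilon$ by Tonelli's theorem. Continuity follows at once, and openness is the special case $v_j=(1+1/j)v$.

The proof needs no resolution, no slicing argument for integrability, and no twisted $L^2$ estimate. It assumes no openness or semicontinuity theorem, even on manifolds.

### Sources of the ideas

Correcting a cutoff of $v$ by solving a $\bar\partial$-equation is a known approach in the smooth case; see [GZ2, C1, NW]. Averaging over a truncation parameter goes back to [B]. The closest computation I know is Takakura's [T]. The cutoff $e^v/(e^v+\varepsilon)$ and the kernel $(e^v+\varepsilon)^{-2}$ occur in the two-weight case of his sharp Skoda-type division theorem on domains in $\mathbb C^n$. He proves that theorem by a twisted estimate and averages it to obtain effective strong openness. Here the untwisted estimate suffices, because the factor $\log(1/\varepsilon)$ that it loses is harmless.

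As in [Hi, DZ], integrability is detected by a holomorphic function close to $1$. As in [DZ], normality and $\Delta\ge0$ turn $L^2$ bounds into pointwise bounds.

## 2. Standard facts

We use the following four textbook facts.

**(F1) Hörmander's estimate.** *Let $M$ be a Stein manifold. Let $\mu$ be a smooth positive volume form whose density in holomorphic charts has pluriharmonic logarithm. Let $\varphi$ be smooth and strictly psh, $\chi$ smooth and real, and $H\ge0$ continuous. Suppose that $He^{-\varphi}\in L^1(M,\mu)$ and*

$$
i\partial\chi\wedge\bar\partial\chi\le H\,i\partial\bar\partial\varphi .
$$

*Then there is $F\in\mathcal O(M)$ with*

$$
\int_M|F-\chi|^2e^{-\varphi}d\mu\le\int_MHe^{-\varphi}d\mu .
$$

This is [Hö] in the form of [D, Theorem VIII.6.1]. That theorem applies to a line bundle on $M$ whose curvature is a Kähler form $\omega$. It solves $\bar\partial\alpha=\beta$ with $\|\alpha\|\le\|\beta\|$ for each $\bar\partial$-closed $L^2$ form $\beta$ of type $(n,1)$ with values in the bundle, the norms being taken with respect to $\omega$. Take $K_M^{-1}$ with the metric $e^{-\varphi}\mu$, so that $\omega=i\partial\bar\partial\varphi$. Bundle-valued $(n,q)$-forms are then ordinary $(0,q)$-forms, with squared norm $\int|\cdot|_\omega^2e^{-\varphi}d\mu$. Put $\beta=\bar\partial\chi$, note that $|\beta|^2_\omega\le H$, and set $F=\chi-\alpha$.

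**(F2) Smoothing.** *Let $v\le0$ be psh on a Stein manifold $M$. There are Stein open sets $M_k\uparrow M$ and smooth strictly psh functions $v_k\le0$ on $M_k$ with $v_k\to v$ pointwise.*

Indeed, embed $M$ as a closed submanifold of $\mathbb C^m$, and let $p$ be a holomorphic retraction of a neighborhood onto $M$. Take $M_k=M\cap\{|z|<k\}$ and $v_k=(v\circ p)*\theta_k+(|z|^2-k^2)/k^3$. Here the $\theta_k$ are standard radial mollifiers whose radii tend to $0$ sufficiently fast.

**(F3) Removable singularities** [D, Lemma VIII.7.3 and Ch. II, §7]. *An $L^2_{\rm loc}$ function on a complex manifold that is holomorphic outside a nowhere dense analytic set extends holomorphically. A holomorphic function on the regular part of a normal space extends holomorphically to the whole space.*

**(F4) Maximum principle.** *Let $Z$ be an analytic subset, without isolated points, of a neighborhood of $\{|z|\le r\}\subset\mathbb C^N$. Let $w$ be locally the restriction to $Z$ of a psh function. Then $w\le\sup_{Z\cap\{|z|=r\}}w$ on $Z\cap\{|z|<r\}$.*

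Indeed, a nonconstant holomorphic disc in $Z$ passes through each point of $Z$. So for $s>0$ the function $w+s|z|^2$ has no finite local maximum on $Z$. Now let $s\to0$.

## 3. The local setting

Fix $x\in X$, and embed a neighborhood of $x$ in $\mathbb C^N$ with $x=0$. Let $B$ be any sufficiently small ball centered at $0$, and put $D=X\cap B$. Then $\mu(D)<\infty$.

The function $G$ in (1) is bounded on $D$, so it affects neither integrability nor $L^1$ convergence. We therefore take $G=0$. Consider a chart of $D_{\rm reg}$ in which $\Delta=\sum_l d_l\operatorname{div}f_l$, with $f_l$ holomorphic and $d_l>0$. By (1) and the Poincaré–Lelong formula,

$$
\mu=e^{q}\prod_l|f_l|^{-2d_l}\,dV,\qquad q\text{ pluriharmonic}, \tag{2}
$$

where $dV$ is Lebesgue measure in the chart.

Choose $h\in\mathcal O(B)$ that vanishes on $D\cap(X_{\rm sing}\cup\operatorname{Supp}\Delta)$ and whose zero set $A=D\cap\{h=0\}$ is nowhere dense in $D$. Put

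$$
M=D\setminus A.
$$

The map $z\mapsto(z,1/h(z))$ embeds $M$ as a closed submanifold of $B\times\mathbb C$, so $M$ is Stein. By (2), the pair $(M,\mu)$ satisfies the assumptions of (F1), and $\mu(A)=0$.

**Lemma 2.** *There are an open neighborhood $W\subset D$ of $x$, a compact set $L\subset M$ and a constant $C>0$ such that:*

*(a) $\sup_Ww\le\sup_Lw$ for every psh function $w$ on $D$;*

*(b) $\sup_{W\cap M}|F|\le C\|F\|_{L^2(M,\mu)}$ for every $F\in\mathcal O(M)$.*

*Proof.* (a) Since $\dim A\le n-1$, a generic linear map $\ell:\mathbb C^N\to\mathbb C^{n-1}$ has no zero on $A\setminus\{0\}$ near $0$. Fix a small $r>0$, and then $\delta>0$ such that $|\ell|>\delta$ on the compact, possibly empty, set $A\cap\{|z|=r\}$. Put

$$
W=D\cap\{|z|<r,\ |\ell|<\delta\},\qquad L=D\cap\{|z|=r,\ |\ell|\le\delta\}\subset M .
$$

For $y\in W$, the set $Z=D\cap\{\ell=\ell(y)\}$ is cut out of $D$ by $n-1$ equations, so it has no isolated points. Since $Z\cap\{|z|=r\}\subset L$, fact (F4) gives $w(y)\le\sup_Lw$.

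(b) We may assume that the norm is finite. Since $d_l>0$ in (2), the density of $\mu$ is locally bounded below by a positive constant on $D_{\rm reg}$. By (F3), $F$ extends holomorphically to $D_{\rm reg}$, and then to $D$. Part (a) gives $\sup_W|F|\le\sup_L|F|$. The mean value inequality in finitely many charts of $M$ covering $L$ gives $\sup_L|F|\le C\|F\|_{L^2(M,\mu)}$. ∎

## 4. The tail estimate

For $v\le0$ psh on $M$ and $0<\varepsilon\le1/e$, define

$$
Q_\varepsilon(v)=\log\frac1\varepsilon\int_M\frac{\varepsilon}{(e^v+\varepsilon)^2}\,d\mu .
$$

**Proposition 3.** *Let $W$ and $C$ be as in Lemma 2. If $Q_\varepsilon(v)\le(8C)^{-2}$, then*

$$
\int_{W\cap\{e^{-v}\ge3/\varepsilon\}}e^{-v}\,d\mu\le144\,Q_\varepsilon(v).
$$

*Proof.* Write $Q=Q_\varepsilon(v)$, $T=\log(1/\varepsilon)\ge1$ and $\chi=e^v/(e^v+\varepsilon)$. We first find $F\in\mathcal O(M)$ with

$$
\int_M|F-\chi|^2e^{-v}d\mu\le9Q. \tag{3}
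$$

Suppose that $v$ is smooth and strictly psh. Put

$$
\psi=\log(1+e^v/\varepsilon),\qquad \varphi=v+\psi/T.
$$

Since $v\le0$, we have $0\le\psi\le\log(1+e^T)\le2T$, and so $v\le\varphi\le v+2$. Differentiation gives

$$
\partial\chi=\chi(1-\chi)\,\partial v,\qquad
i\partial\bar\partial\psi=\chi\,i\partial\bar\partial v+\chi(1-\chi)\,i\partial v\wedge\bar\partial v .
$$

Hence $\varphi$ is strictly psh, and

$$
i\partial\chi\wedge\bar\partial\chi\le\chi(1-\chi)\,i\partial\bar\partial\psi\le T\chi(1-\chi)\,i\partial\bar\partial\varphi .
$$

Note that $\chi(1-\chi)e^{-v}=\varepsilon/(e^v+\varepsilon)^2$. By (F1), there is $F\in\mathcal O(M)$ with

$$
e^{-2}\int_M|F-\chi|^2e^{-v}d\mu\le\int_M|F-\chi|^2e^{-\varphi}d\mu\le T\int_M\chi(1-\chi)e^{-v}d\mu=Q .
$$

This gives (3), because $e^2<9$.

For general $v$, apply this argument to the functions $v_k$ on $M_k$ from (F2). With $\chi_k=e^{v_k}/(e^{v_k}+\varepsilon)$, we obtain $F_k\in\mathcal O(M_k)$ such that

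$$
\int_{M_k}|F_k-\chi_k|^2e^{-v_k}d\mu\le9T\int_{M_k}\frac{\varepsilon}{(e^{v_k}+\varepsilon)^2}\,d\mu .
$$

The right side tends to $9Q$ by dominated convergence. Since $e^{-v_k}\ge1$ and $0\le\chi_k\le1$, the norms $\|F_k\|_{L^2(M_k,\mu)}$ are bounded. By Montel's theorem, a subsequence converges locally uniformly to some $F\in\mathcal O(M)$. Fatou's lemma gives (3).

Now $(1-\chi)^2=\varepsilon^2/(e^v+\varepsilon)^2$ and $\varepsilon\le T$, so $\int_M(1-\chi)^2d\mu\le Q$. Together with (3) and $e^{-v}\ge1$, this gives

$$
\|F-1\|_{L^2(M,\mu)}\le3\sqrt Q+\sqrt Q\le\frac1{2C}.
$$

By Lemma 2(b), $|F-1|\le1/2$ on $W\cap M$. Where $e^{-v}\ge3/\varepsilon$ we have $\chi\le1/4$. At such points of $W\cap M$ we therefore have $|F-\chi|\ge1/4$. By (3), the integral in the statement is at most $16\cdot9Q$. ∎

## 5. Proof of Theorem 1

We first prove the following statement.

> $(*)$ Let $v_j,v$ be psh on $\Omega$, with $v_j\to v$ in $L^1_{\rm loc}(\Omega\cap X_{\rm reg})$. If $e^{-v}$ is $\mu$-integrable near $K$, then $\int_W|e^{-v_j}-e^{-v}|\,d\mu\to0$ for some open $W$ with $K\subset W\Subset\Omega$.

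By compactness we may assume that $K=\{x\}$. We use the setting of §3, with $D\Subset\Omega$ and $e^{-v}\in L^1(D,\mu)$.

*Normalization.* The sub-mean value inequality bounds $v$ and the $v_j$ uniformly from above on $L$. By Lemma 2(a), the same bound holds on a neighborhood of $x$. After subtracting a common constant and shrinking $B$, we may assume that $v_j,v\le0$ on $D$. Fix $W$ and $C$ as in Lemma 2 for this smaller ball.

It suffices to show that every subsequence has a further subsequence along which the conclusion holds for this $W$. So we may assume that $v_j\to v$ almost everywhere on $M$.

*Choice of $\varepsilon$.* By Tonelli's theorem,

$$
\int_0^{1/e}Q_\varepsilon(v)\,\frac{d\varepsilon}{\varepsilon\log(1/\varepsilon)}
\le\int_M\int_0^\infty\frac{d\varepsilon}{(e^v+\varepsilon)^2}\,d\mu
=\int_Me^{-v}d\mu<\infty .
$$

But $\int_0^{1/e}\frac{d\varepsilon}{\varepsilon\log(1/\varepsilon)}=\infty$, so $\inf_\varepsilon Q_\varepsilon(v)=0$. Given $0<\gamma\le(8C)^{-2}$, fix $\varepsilon$ with $Q_\varepsilon(v)<\gamma$. By dominated convergence, $Q_\varepsilon(v_j)<\gamma$ for all large $j$.

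*Truncation.* By Proposition 3, for $w=v$ and for $w=v_j$ with $j$ large,

$$
\big\|e^{-w}-\min(e^{-w},3/\varepsilon)\big\|_{L^1(W,\mu)}\le144\gamma .
$$

Also $\min(e^{-v_j},3/\varepsilon)\to\min(e^{-v},3/\varepsilon)$ in $L^1(W,\mu)$, again by dominated convergence. Therefore

$$
\limsup_{j\to\infty}\int_W|e^{-v_j}-e^{-v}|\,d\mu\le288\gamma .
$$

Letting $\gamma\to0$ proves $(*)$.

*Conclusion.* Apply $(*)$ to $v_j=(1+1/j)\lambda u$ and $v=\lambda u$. For large $j$, the function $e^{-(1+1/j)\lambda u}$ is then $\mu$-integrable near $K$. Hence $\lambda<c_{\mu,K}[u]$.

Now let $\lambda<t<c_{\mu,K}[u]$. Since $u$ is bounded above near $K$, the function $e^{-tu}$ is $\mu$-integrable near $K$. Apply $(*)$ to $tu_j\to tu$ and to $\lambda u_j\to\lambda u$. Let $W$ be the intersection of the two resulting neighborhoods with an open neighborhood of $K$ on which $e^{-tu}$ is integrable. Then $e^{-tu_j},e^{-tu}\in L^1(W,\mu)$ for large $j$, and $e^{-\lambda u_j}\to e^{-\lambda u}$ in $L^1(W,\mu)$. ∎

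**Remark.** The hypothesis $\Delta\ge0$ was used only in Lemma 2(b), and it cannot be dropped (compare [Hi, Remark 1.3]). On the unit disc take $\Delta=-[0]$ and $\mu=|z|^2dV$. Then $v_j=\log|z-1/j|^2$ converges to $v=\log|z|^2$, and $e^{-v}\mu$ is finite. However, $e^{-v_j}\mu$ has infinite mass near $1/j$. In this example Lemma 2(b) fails for $F=1/z$.

## References

[B] B. Berndtsson, *The openness conjecture for plurisubharmonic functions*, arXiv:1305.5781.

[C1] B.-Y. Chen, *Parameter dependence of the Bergman kernels*, arXiv:1506.01146.

[C2] B.-Y. Chen, *Lectures on Bergman Theory (The first part)*, arXiv:2611.22347, §3.1.

[DZ] T. Darvas and K. Zhang, *Demailly–Kollár continuity on klt pairs, and applications to alpha and delta invariants*, arXiv:2608.23505.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[DK] J.-P. Demailly and J. Kollár, *Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds*, Ann. Sci. École Norm. Sup. (4) 34 (2001), 525–556.

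[FJ] C. Favre and M. Jonsson, *Valuations and multiplier ideals*, J. Amer. Math. Soc. 18 (2005), 655–684.

[GZ1] Q. Guan and X. Zhou, *A proof of Demailly's strong openness conjecture*, Ann. of Math. (2) 182 (2015), 605–616.

[GZ2] Q. Guan and X. Zhou, *Effectiveness of Demailly's strong openness conjecture and related problems*, Invent. Math. 202 (2015), 635–676.

[Hi] Pham Hoang Hiep, *The weighted log canonical threshold*, C. R. Math. Acad. Sci. Paris 352 (2014), 283–288.

[Hö] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965), 89–152.

[NW] T. T. H. Nguyen and X. Wang, *A Hilbert bundle approach to the sharp strong openness theorem and the Ohsawa–Takegoshi extension theorem*, arXiv:2111.08422.

[T] M. Takakura, *A generalized $L^2$ division theorem and the strong openness property of multiplier ideal sheaves*, arXiv:2609.36420.
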